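\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}

\title{On stable type IIA de-Sitter vacua with half-flat\\ geometric flux and no $D$-terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the tree-level $F$-term potential of massive type IIA Calabi-Yau orientifolds has tachyon-free de-Sitter (dS) minima with integer fluxes. The only fluxes are the RR fluxes, ${\rm H}_3$ and the geometric flux of half-flat mirror manifolds. No $D$-terms, anti-branes, non-geometric fluxes or quantum corrections are used. This flux choice obeys the Bianchi identities in both of their known formulations, which is the point left open for the earlier $D$-term vacua. The proof is analytic and allows arbitrarily many moduli. It uses a K3 fibration in the K\"ahler sector and the conifold terms of the classical periods in the complex-structure sector, and we verify its hypotheses for a threefold with $(h^{1,1},h^{2,1})=(86,2)$. All closed-string scalars are massive except for $h^{2,1}-1$ compact RR axions. The result is a statement about four-dimensional supergravity. One tadpole component has to be large, and we do not show that a given orientifold can cancel it.
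\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec_intro}

Massive type IIA orientifolds are a natural testing ground for dS vacua, since classical fluxes already generate a potential for all the geometric moduli. Following \cite{Shukla}, we sort the earlier work under three headings.
\begin{itemize}
\item Existence: A dS extremum requires both the Romans mass and geometric flux \cite{HKTT,Haque,Flauger}. Further no-go results hold when the K\"ahler sector factorises \cite{Flauger}, and when the $F$-terms are aligned with the gradient of the K\"ahler potential in each sector \cite{MPQS}. Extrema evading these results were found in \cite{Caviezel,Flauger}.

\item Stability: The extrema found in the scans of group manifolds are tachyonic \cite{hunting,obstinate}, and a structural reason for this is known near no-scale Minkowski points \cite{JZ}; see \cite{Andriot} for a recent survey. Minima have been obtained after adding non-geometric fluxes \cite{dCGM}, quantum corrections \cite{PTW}, anti-D6-branes \cite{KW} or Kaluza-Klein monopoles \cite{BDD}. The work closest to ours is that of Shukla \cite{Shukla}. He found tachyon-free dS solutions numerically, using the $D$-term induced by geometric flux, in a model with $h^{1,1}_-=h^{1,1}_+=h^{2,1}=1$ for which no threefold is specified.

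\item Viability: The Bianchi identities written with cohomology indices are weaker than the standard ones written with six-dimensional indices \cite{IRW,GSS}. Only the former are imposed in \cite{Shukla}, where it is left open whether the ``missing'' identities exclude the solutions. In addition, scaling arguments tie large volume and weak coupling to a large O6-plane charge \cite{Banlaki,Junghans}.
\end{itemize}

\noindent
In this article we construct dS minima which need no $D$-term, to which the missing identities pose no threat, and which exist for the data of actual Calabi-Yau threefolds with many moduli. We make the following choices.
\begin{itemize}
\item The only geometric flux is a twist of the $T^3$ fibration of the threefold. This is the mirror of electric NS-NS flux in type IIB \cite{GLMW,Tomasiello}, and its Jacobi identity holds term by term.
\item We take one complex-structure modulus large and keep the others at a finite distance from a conifold locus. There the Hodge norm of ${\rm H}_3$ has a logarithmic barrier, which removes a tachyon present for every cubic prepotential. The barrier is an instanton effect on the mirror, but it is classical geometry in type IIA.
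\item We use a K3 fibration to obtain a line of Minkowski solutions whose stability can be proved for arbitrary intersection numbers. Two small fluxes then select a dS minimum on this line.
\end{itemize}

Several of these ideas have appeared in other settings. The conifold regime at large complex structure was developed for type IIB flux vacua in \cite{DKMM,ABBS}. Non-zero minima of a flux potential on complex-structure moduli space were used as a source of positive energy in \cite{SS}, and were obtained from the instanton terms of the prepotential in \cite{HL}. Deforming a stable Minkowski solution is a standard route to dS, see e.g.\ \cite{KLVW}, and the three-term potential that we reach is of the kind used in \cite{Silverstein}. What we add is the proof that the classical type IIA $F$-term potential, with this geometric flux alone, has dS minima.

The article is organised as follows. Section \ref{sec_prelims} gives the potential, the precise result, the flux scalings and an example. Section \ref{sec_vacua} proves the result and discusses its limits, and section \ref{sec_conclusions} concludes. Appendix \ref{app_norm} computes the norm of ${\rm H}_3$, and appendix \ref{app_example} contains the geometry of the example.

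\section{Type IIA orientifold with half-flat geometric flux}
\label{sec_prelims}

Let $X$ be a Calabi-Yau threefold with an anti-holomorphic involution, and let $Y$ be its mirror. We use the four-dimensional theory of \cite{GL}. The K\"ahler moduli are $T^a=b^a+it^a$ with $a=1,\dots,h^{1,1}_-$, and we write
\begin{equation}
\cV=\tfrac16\kappa_{abc}t^at^bt^c,\qquad G_{ab}=-\partial_a\partial_b\ln\cV .
\end{equation}
As in \cite{Shukla}, the involution is mirror to one of O3/O7 type without odd moduli. The special coordinates are then $iz^\lambda$ with $z^\lambda$ real and $\lambda=1,\dots,h^{2,1}$. The prepotential is $i\cP(z)$ with $\cP$ real, and primes denote its gradient and Hessian. The remaining chiral fields and the four-dimensional dilaton $D$ are given by
\begin{equation}
S=\xi^0+is,\qquad U_\lambda=\xi_\lambda+is\,\partial_\lambda\cP,\qquad
e^{-2D}=s^2\,\cU,\qquad \cU=\tfrac12\,(z\cP'-\cP),
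\end{equation}
and $K=-\ln\cV+4D$ up to a constant. Products of classes, such as $FJ^2$ or $L^2H$ below, denote intersection products on $X$ or on $Y$.

\subsection{A scenario evading the known dS no-go results}

We set $m_0=1$ and $m^a=e_0=0$, and of the geometric fluxes we keep only $w_a\equiv w_{a0}$. Thus the exterior derivative of the $a$-th odd two-form is $w_a$ times the three-form dual to the $T^3$ fibre. There are no $D$-terms, and
\begin{equation}
W=e_aT^a+\tfrac16\kappa_{abc}T^aT^bT^c+S\,(H_0+w_aT^a)-H^\lambda U_\lambda .
\label{eq:W}
\end{equation}
We regard $H=(H^\lambda)$ as a divisor class on $Y$. The $F$-term potential for an arbitrary prepotential is given in Eq.~(2.28) of \cite{MPQS}. For (\ref{eq:W}) it reads, up to a positive constant,
\begin{align}
V=\frac{e^{4D}}{4\cV}\Big[&f_0^2+G^{ab}f_af_b+\cV^2\big(1+G_{ab}b^ab^b\big)+\cN(h_0,H)+s^2G^{ab}w_aw_b\nonumber\\
&+\big(\cN(1,0)-s^2\big)(w_at^a)^2+2\cV s\,(H_0-H\cP')\Big],
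\label{eq:V}
\end{align}
where
\begin{equation}
\begin{gathered}
h_0=H_0+w_ab^a,\qquad f_a=e_a+\tfrac12\kappa_{abc}b^bb^c+\xi^0w_a,\\
f_0=e_ab^a+\tfrac16\kappa_{abc}b^ab^bb^c+\xi^0h_0-H^\lambda\xi_\lambda .
\end{gathered}
\end{equation}
The last term of (\ref{eq:V}) is the tension of the O6/D6 sources which cancel the tadpole. The norm $\cN$ is computed in appendix \ref{app_norm}:
\begin{equation}
\cN(h_0,H)=s^2\Big[\tfrac12(h_0-H\cP')^2+\frac{\cU}{2\Sigma}\,(h_0-H\cP'+H\cP''z)^2-\cU\,H\cP''H\Big],
\label{eq:norm}
\end{equation}
with $\Sigma=\cP-z\cP'+\frac12z\cP''z$.

\subsubsection*{Hypotheses}
\begin{itemize}
\item[(i)] $H^{1,1}_-(X)$ contains a nef class $F$ with $\kappa(F,F,\cdot)=0$, such that $\kappa(F,\cdot,\cdot)$ has rank at least two.

\item[(ii)] We have $h^{2,1}\geq2$. On $Y$ there is a class $L$ with $L^3>0$ and $L\zeta^2<0$ for all non-zero $\zeta$ with $L^2\zeta=0$, and there are finitely many curve classes $C_I$ spanning the annihilator of $L$. For $z=\sigma L+\zeta$ with $L^2\zeta=0$ and all $C_I\zeta>0$, we have
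\begin{equation}
\cP=\tfrac16z^3+{\rm const}-\frac1{(2\pi)^3}\sum_I{\rm Li}_3\big(e^{-2\pi C_I\zeta}\big)+O(e^{-c\sigma})
\label{eq:P}
\end{equation}
as $\sigma\to\infty$, for some $c>0$. The estimate holds with derivatives, locally uniformly in $\zeta$.

\item[(iii)] There is an integer class $H$ with $HC_I\neq0$ for all $I$, such that the numbers $d_0=L^3$, $d_1=L^2H$, $d_2=-LH^2$ obey $d_1>0$ and
\begin{equation}
0<\mu\equiv\frac{2d_0d_2}{3d_1^2}<1,\qquad
\nu\equiv-H^2-\frac{4d_2}{d_1}LH+\frac{3d_2}{d_0}L^2=\sum_I\nu_IC_I\quad\text{with }\nu_I>0 .
\label{eq:munu}
\end{equation}
\end{itemize}
Hypothesis (i) holds for the fibre class of a K3 fibration preserved by the involution, if at least two odd classes remain independent on the fibre. Eq.~(\ref{eq:P}) is the standard prepotential when $Y$ is a small resolution of a nodal threefold of Picard rank one \cite{GMS,DKMM}. In that case $L$ is the pulled-back ample class and the $C_I$ are the exceptional curves. Hypothesis (iii) is a finite set of inequalities, since $\nu L=0$ holds identically.

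\subsubsection*{Main result}
{\it Assume (i)--(iii). There are a fixed integer vector $w_a$ and infinitely many positive integers $N$, with integer vectors $e_a\propto N^2$, such that the potential (\ref{eq:V}) with $H_0=-N$ has a local minimum with $V>0$ inside the K\"ahler cone. Its Hessian is positive definite transverse to the $h^{2,1}-1$ RR axions which do not appear in $W$. At the minimum,}
\begin{equation}
\cV\sim N^3,\qquad \sigma\sim N^{1/2},\qquad g_s=e^D\sqrt{\cV}\sim N^{-5/4},\qquad V\sim N^{-8}.
\label{eq:scalings}
\end{equation}

\subsection{Flux scalings and the expansion of the potential}

We put $H_0=-N$ and $e_a=N^2\hat e_a$, and introduce the coordinates
\begin{equation}
t=N\hat t,\qquad b=N\hat b,\qquad \xi^0=N^2\xi,\qquad
j=\frac{Ns}{\cV},\qquad y=\frac{d_1s\,\sigma^2}{2\cV},\qquad \phi=\frac{f_0}{\cV}.
\label{eq:coords}
\end{equation}
Together with $\zeta$, these cover all the fields on which $V$ depends; $\phi$ replaces $H^\lambda\xi_\lambda$. Holding them fixed gives $\sigma^2=2Ny/(d_1j)$ and $s\sim N^2$, and hence the first three scalings in (\ref{eq:scalings}).

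The constant and trilogarithm terms in (\ref{eq:P}) do not depend on $\sigma$. They therefore contribute $O(1)$ to each of $\cU$, $\Sigma$, $H\cP'$, $H\cP''z$ and $H\cP''H$. The cubic term obeys $\Sigma=\cU$ and $\cP''z=2\cP'$. It follows that $\cN(1,0)=s^2(1+O(\sigma^{-3}))$ and that, with relative errors $O(\sigma^{-2})$,
\begin{equation}
\begin{gathered}
\cN(h_0,H)=s^2\big[h_0^2+(H\cP')^2-\cU\,H\cP''H\big],\qquad \cU=\tfrac16d_0\sigma^3,\\
\frac{s\,H\cP'}{\cV}=y\Big(1+\frac{2LH\zeta}{d_1\sigma}\Big),\qquad
-\frac{s^2\,\cU\,H\cP''H}{\cV^2}=\mu y^2\Big(1+\frac{\cI(\zeta)-H^2\zeta}{d_2\sigma}\Big).
\end{gathered}
\end{equation}
Here
\begin{equation}
\cI(\zeta)=-\frac1{2\pi}\sum_I(HC_I)^2\ln\big(1-e^{-2\pi C_I\zeta}\big)
\end{equation}
is the conifold barrier. Substituting in (\ref{eq:V}) gives
\begin{equation}
V=\frac{9d_1^3}{8d_0^2N^8}\;\frac1{\hat\cV^3\,j\,y^3}\Big[\cE+\frac{\mu y^2}{d_2\,\sigma}\,\cM+O(N^{-1})\Big],
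\label{eq:expansion}
\end{equation}
where the error estimate holds with derivatives on compact sets. From now on we drop the hats. With $y_0=1/(1+\mu)$ and $p=\mu/(1+\mu)$, the two functions in (\ref{eq:expansion}) are
\begin{align}
\cE={}&p+\phi^2+(1+\mu)(y-y_0)^2+j^2(1-w_ab^a)^2-2j\nonumber\\
&+j^2G^{ab}w_aw_b+G_{ab}b^ab^b+\cV^{-2}G^{ab}f_af_b,\label{eq:E}\\
\cM={}&\cI(\zeta)-H^2\zeta-\frac{4d_2}{d_1}\,\frac{1-y}{\mu y}\,LH\zeta,\label{eq:M}
\end{align}
where $f_a=e_a+\frac12\kappa_{abc}b^bb^c+\xi w_a$. The leading potential
\begin{equation}
V_\infty=\frac{\cE}{\cV^3jy^3}
\end{equation}
does not depend on $\zeta$. The complex-structure data enter it only through $\mu$, and (iii) says that $0<p<\frac12$.

\subsubsection*{Why a cubic prepotential is not enough}
The Minkowski solutions found below need $p>0$. For an exactly cubic $\cP$, the potential is a positive multiple of (\ref{eq:E}), with $y=sH\cP'/\cV$ and with $\mu$ replaced by the function $\mu(z)=-\cU\ddot\cU/\dot\cU^2$. A dot denotes the derivative along $H$. Put $a=\dot\cU/\cU$, so that $\ddot\cU/\dot\cU=-\mu a$. At a stationary point of $\mu$ one has $\dddot\cU/\ddot\cU=-(1+2\mu)a$. Since $\cU$ is cubic, a stationary point with $\mu>0$ then has
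\begin{equation}
\ddot\mu=-\mu\,(2+3\mu)(1+2\mu)\,a^2<0 .
\end{equation}
These Minkowski solutions therefore have a tachyon for every cubic prepotential, and the term $\cI$ is essential.

\subsection{A concrete type IIA orientifold model}
\label{sec_example}

Let $Y$ be the small resolution of a general quintic containing a plane \cite{GMS}. It has Hodge numbers $(2,86)$. Its hyperplane class $L$ and K3 fibre class $M$ satisfy
\begin{equation}
L^3=5,\qquad L^2M=4,\qquad LM^2=M^3=0 .
\end{equation}
There are $16$ exceptional curves, all in one class $C$ with $LC=0$ and $MC=1$. The mirror $X$ has Hodge numbers $(86,2)$; for a type IIB study with these Hodge numbers see \cite{Chialva}. Appendix \ref{app_example} gives an involution of $X$ for which (i) and (ii) hold. We take
\begin{equation}
H=4M-L:\qquad d_0=5,\quad d_1=11,\quad d_2=27,\quad \mu=\frac{90}{121},\quad p=\frac{90}{211}.
\end{equation}
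Then $HC=4$ and $\nu M=-4+\frac{432}{11}+\frac{324}5=\frac{5504}{55}>0$, so (iii) holds.

More generally, for $h^{2,1}=2$ hypothesis (iii) follows from (ii) whenever the cubic form of $Y$ has only real roots. This includes all K3-fibred $Y$. To see it, rescale $L$ and choose $E$ so that
\[
L^3=6,\qquad L^2E=0,\qquad LE^2=-2,\qquad E^3=6c_3,\qquad EC_I>0 .
\]
The roots of $1-x^2+c_3x^3$ are real exactly when $27c_3^2\leq4$. The class $H=\frac25L+E$ has $\mu=\frac{13}{18}$ and $\nu E=\frac{76}{15}-6c_3>0$. The conditions in (iii) are open and invariant under positive rescaling of $H$, so a multiple of a nearby rational class satisfies them.

\section{Analysis of the flux vacua}
\label{sec_vacua}

We first choose coordinates adapted to the fibration. Take an odd K\"ahler class, subtract a multiple of $F$ and rescale, so as to get a class $J$ with $J^3=0$ and $FJ^2=2$. Since $F$ is nef, $\Lambda F+\rho J$ is K\"ahler for $\rho>0$ and all large $\Lambda/\rho$. The space $\cT=\{x:FJx=J^2x=0\}$ is complementary to the span of $F$ and $J$. We write
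\begin{equation}
t=\Lambda F+\rho J+x,\qquad b=\alpha F+\beta J+v,\qquad x,v\in\cT .
\end{equation}
Let $A$ and $B$ be the restrictions of $-\kappa(F,\cdot,\cdot)$ and $-\kappa(J,\cdot,\cdot)$ to $\cT$. Then
\begin{equation}
\cV=\Lambda\rho^2-\tfrac12(\Lambda A+\rho B)(x,x)+\tfrac16x^3 .
\label{eq:vol}
\end{equation}
Positivity of $G_{ab}$ gives $\Lambda A+\rho B>0$ for all large $\Lambda$. Hence $A\geq0$, and $A$ and $B$ can be diagonalised together. By (i) we have $A\neq0$, so we may take the diagonal entries to satisfy $A_i\geq0$ and $A_1=1$. We denote the components of a covector such as $w$ by $w_F$, $w_J$ and $w_i$.

\subsection{Minkowski vacua: without base flux}
\label{sec_mink}

Let $w_J>0$ and $e_F$ be the only non-zero components of $w$ and $e$. On the subspace $x=v=\alpha=\xi=\phi=0$, $y=y_0$, we have
\begin{equation}
\cE=p+h^2+2\omega^2+2\chi^2+g^2-2j,
\label{eq:E0}
\end{equation}
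where
\begin{equation}
h=j(1-w_J\beta),\qquad \omega=\tfrac12jw_J\rho,\qquad \chi=\frac\beta\rho,\qquad g=-\frac{e_F+\beta^2}{\rho^2},\qquad j=h+2\omega\chi .
\label{eq:vars}
\end{equation}
This does not depend on $\Lambda$. There are no terms linear in the other fields, as we will see in (\ref{eq:quad}). Extremising with respect to $j$, $\rho$ and $\beta$ gives
\begin{equation}
h^2+2\omega^2=h+2\omega\chi,\qquad \omega^2=\chi^2+g^2,\qquad (1-g)\chi=h\omega,
\label{eq:ext}
\end{equation}
and on a solution
\begin{equation}
\cE=p-h^2-g^2 .
\label{eq:onshell}
\end{equation}

For each $\gamma\in(0,1)$, the quadratic equation
\begin{equation}
2g^2=\gamma(1+\gamma)(1-g)(1-\gamma+\gamma g)
\end{equation}
has exactly one root $g\in(0,1)$, because the difference of its two sides changes sign between $g=0$ and $g=1$. This root depends continuously on $\gamma$, and
\begin{equation}
h=\gamma(1-g),\qquad \omega=\frac g{\sqrt{1-\gamma^2}},\qquad \chi=\gamma\omega
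\label{eq:branch}
\end{equation}
solves (\ref{eq:ext}). As $\gamma\to0$ we have $h,g\to0$, and as $\gamma\to1$ we have $h,g\to\frac12$. For any $p\in(0,\frac12)$ we can therefore fix $\gamma$ so that $h^2+g^2=p$. Given $w_J$, this solution is realised by
\begin{equation}
\rho=\frac{2\omega}{jw_J},\qquad \beta=\chi\rho,\qquad e_F=-(g+\chi^2)\rho^2 .
\end{equation}
We obtain a line of Minkowski solutions parametrised by $\Lambda$. We now show that the Hessian is positive definite in all other directions.

\subsubsection*{The fields $j$, $\rho$ and $\beta$}
For $(\delta j,\delta\rho,\delta\beta)=(ja_1,\rho a_2,\rho a_3)$, the quadratic part of (\ref{eq:E0}) is
\begin{align}
Q_0={}&(h^2+2\omega^2)a_1^2+8\omega^2a_1a_2+(2\omega^2+6\chi^2+10g^2)a_2^2\nonumber\\
&-8h\omega\,a_1a_3-8\chi(1-2g)\,a_2a_3+(2-2g+4\omega^2+4\chi^2)a_3^2 .
\end{align}
For small $\gamma$ we have $h\simeq\gamma$ and $g^2\simeq\omega^2\simeq\gamma/2$. After the substitution $a_{1,2}\to a_{1,2}/\sqrt\gamma$, the form $Q_0$ tends to $a_1^2+4a_1a_2+6a_2^2+2a_3^2$, which is positive definite. It is thus enough to show that $Q_0$ is non-degenerate for all $\gamma\in(0,1)$.

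A null vector of $Q_0$ is a variation, at fixed fluxes, which preserves (\ref{eq:ext}) to first order. As $0<h<1-g$ and $\omega>0$, the last two equations of (\ref{eq:ext}) determine $\omega$ and $\chi$ smoothly in terms of $h$ and $g$. The first one then becomes
\begin{equation}
\Pi(h,g)\equiv h(1-h)(1-g+h)-2g^2(1-g)=0 .
\end{equation}
So the variation obeys $\delta\Pi=0$. It also preserves (\ref{eq:onshell}) and has $\delta\cE=0$, which gives $h\,\delta h+g\,\delta g=0$. The determinant of these two linear equations is
\begin{equation}
g\,\partial_h\Pi-h\,\partial_g\Pi=g\big[(1-g)(1+4h)-3h^2\big]+h^2(1-h)>0,
\end{equation}
where we used $1-g>h$. Hence $\delta h=\delta g=\delta\omega=\delta\chi=0$. By (\ref{eq:vars}) this forces $\delta j=0$, then $\delta\rho=0$ and $\delta\beta=0$. Thus $Q_0$ is positive definite on the whole branch.

\subsubsection*{The remaining fields}
At a given point of the line, we rescale $F$, $J$ and the basis of $\cT$, and divide $\kappa$, $e$ and $\xi$ by the value of $\Lambda\rho^2$. This leaves $\cE$ unchanged, and brings the point to $\Lambda=\rho=1$ with
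\begin{equation}
A={\rm diag}(r_i),\qquad B={\rm diag}(1-r_i),\qquad r_i=\frac{\Lambda A_i}{\Lambda A_i+\rho B_i}\geq0 .
\label{eq:ri}
\end{equation}
The last formula is in terms of the original variables. To the order needed, (\ref{eq:vol}) gives
\begin{equation}
\begin{gathered}
G_{\Lambda\Lambda}=1+\textstyle\sum_i(1-r_i)x_i^2,\qquad G_{\rho\rho}=2+\sum_i(1+2r_i)x_i^2,\qquad G_{\Lambda\rho}=O(x^2),\\
G_{\Lambda i}=-(1-r_i)x_i,\qquad G_{\rho i}=-(1+r_i)x_i,\qquad G_{ik}=\delta_{ik},\qquad \cV^{-2}=1+\textstyle\sum_ix_i^2,\\
f_F=-g-\tfrac12\textstyle\sum_ir_iv_i^2,\qquad f_J=\xi w_J+2\chi\alpha,\qquad f_i=-(1-r_i)\chi v_i .
\end{gathered}
\end{equation}
The last three terms of (\ref{eq:E}) are then, to second order,
\begin{align}
j^2G^{ab}w_aw_b&=2\omega^2+\omega^2\textstyle\sum_ir_i^2x_i^2,\nonumber\\
G_{ab}b^ab^b&=2\chi^2+\alpha^2+\textstyle\sum_i\big[v_i^2-2(1+r_i)\chi x_iv_i+(1+2r_i)\chi^2x_i^2\big],\label{eq:pieces}\\
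\cV^{-2}G^{ab}f_af_b&=g^2+\tfrac12f_J^2+\textstyle\sum_i\big[r_igv_i^2+r_ig^2x_i^2+\big(f_i-(1-r_i)gx_i\big)^2\big].\nonumber
\end{align}
Using $\omega^2=\chi^2+g^2$, and taking $f_J$ as a coordinate in place of $\xi$, the complete expansion to second order is
\begin{equation}
\cE=\phi^2+(1+\mu)(y-y_0)^2+Q_0+\alpha^2+\tfrac12f_J^2+\sum_iQ_i,
\label{eq:quad}
\end{equation}
with
\begin{equation}
Q_i=\big(v_i-(1+r_i)\chi x_i\big)^2+(1-r_i)^2(gx_i+\chi v_i)^2+r_i(1+r_i)g^2x_i^2+r_i\,g\,v_i^2 .
\label{eq:Qi}
\end{equation}
For $r_i>0$ this is positive definite. For $r_i=0$ it vanishes only if $v_i=\chi x_i$ and $(g+\chi^2)x_i=0$, so it is again positive definite. The line is therefore stable in every transverse direction, whatever the number of K\"ahler moduli and their intersection numbers.

\subsection{dS vacua: with base flux}
\label{sec_dS}

\subsubsection*{Lifting the line}
We now add a geometric flux $w_F$ and a four-form flux $e_1=\eta$, both of order $\varepsilon$, and shift $e_F$ by $\Delta e$ of order $\varepsilon^2$. The need for both $w_J$ and $w_F$ is expected from the factorisation no-go results of \cite{Flauger}. We expand $\cE$ to second order jointly in $\varepsilon$ and in the fields transverse to the line. There are no first-order terms, and (\ref{eq:quad}) changes in three ways.
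\begin{itemize}
\item Put $\varpi=jw_F\Lambda$. In the rescaled variables of (\ref{eq:ri}), $h$ is shifted by $-\varpi\alpha$ and $f_F$ by $\xi w_F=\varpi(f_J-2\chi\alpha)/2\omega$. The terms $\alpha^2+\frac12f_J^2$ become
\begin{equation}
\varpi^2+\alpha^2-2(h-\gamma g)\varpi\alpha+\tfrac12f_J^2-\frac g\omega\,\varpi f_J .
\end{equation}
Their minimum over $\alpha$ and $f_J$ is $c_+\varpi^2$, where
\begin{equation}
c_+=1-(h-\gamma g)^2-\frac{g^2}{2\omega^2}=\frac{1+\gamma^2}2-\gamma^2(1-2g)^2>\frac{1-\gamma^2}2>0 .
\end{equation}
\item The rescaled $f_1$ is shifted by $\hat\eta=\eta\sqrt{r_1}/(\Lambda\rho)$. By (\ref{eq:pieces}), the second term of $Q_1$ becomes $\big(\hat\eta-(1-r_1)(gx_1+\chi v_1)\big)^2$. The minimum of $Q_1$ over $x_1$ and $v_1$ is $c_-(r_1)\hat\eta^2$, where $c_-$ is smooth near $r_1=1$ and $c_-(1)=1$.
\item The shift of $e_F$ adds the constant $-2g\,\Delta e/\rho^2$.
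\end{itemize}
For constants $\Lambda_0$ and $\theta$, we choose
\begin{equation}
w_F=\frac{\varepsilon}{j\sqrt{c_+}\,\Lambda_0},\qquad \eta=\varepsilon\rho\Lambda_0,\qquad \Delta e=\frac{\varepsilon^2\theta\rho^2}{2g},
\end{equation}
where $j$, $\rho$ and $g$ take their values on the line. We write $\ell=\Lambda/\Lambda_0$.

The transverse Hessian is positive definite. On a compact interval of $\ell$ and for small $\varepsilon$, the implicit function theorem therefore solves the transverse equations of $V_\infty$. Since $\cE$ starts at second order, the prefactor $1/(\cV^3jy^3)$ can be evaluated on the line, where it is proportional to $\ell^{-3}$. The reduced potential is a positive constant times
\begin{equation}
\varepsilon^2\Big[\frac1\ell-\frac\theta{\ell^3}+\frac{r_1c_-(r_1)}{\ell^5}+O(\varepsilon)\Big],
\label{eq:reduced}
\end{equation}
and the estimate holds with derivatives in $\ell$. Because $A_1=1$, Eq.~(\ref{eq:ri}) shows that $r_1c_-(r_1)\to1$ as $\Lambda_0\to\infty$, again with derivatives.

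Consider then $\mathcal W=\ell^{-1}-\theta\ell^{-3}+\ell^{-5}$. Its extrema obey $\ell^4-3\theta\ell^2+5=0$, and at an extremum
\begin{equation}
\mathcal W=\frac{2(\ell^4-1)}{3\ell^5},\qquad \frac{d^2\mathcal W}{d\ell^2}=\frac{2(5-\ell^4)}{\ell^7}.
\end{equation}
It has a positive non-degenerate minimum precisely in the window
\begin{equation}
\frac{2\sqrt5}3<\theta<2,\qquad\text{at}\qquad \ell^2=\frac{3\theta-\sqrt{9\theta^2-20}}2 .
\label{eq:window}
\end{equation}
For example, $\theta=\frac74$ gives $\ell^2=\frac54$. We fix such a $\theta$, then a large $\Lambda_0$, and then a small $\varepsilon$. The minimum persists in (\ref{eq:reduced}) and lies inside the K\"ahler cone. The second derivative of the reduced potential is the Schur complement of the transverse Hessian. Hence $V_\infty$ has a minimum with positive value and positive definite Hessian.

\subsubsection*{Integer fluxes}
Such a minimum persists under small changes of all components of $w$ and $e$, so we may take both to be rational. The function $\cE$ is invariant under
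\begin{equation}
(w,\,e,\,t,\,b,\,\xi)\to(kw,\,k^{-2}e,\,k^{-1}t,\,k^{-1}b,\,k^{-3}\xi),\qquad k>0,
\end{equation}
which multiplies $V_\infty$ by a constant. We use this to make $w$ integer. The physical four-form flux is $N^2$ times the rescaled one, and it is integer when $N$ is a multiple of a fixed denominator. In the same way $w_a$, $e_a$, $H_0$ and $H^\lambda$ can be made divisible by any prescribed integer. So the argument also covers even quantisation, and a flux lattice related to our basis by a rational transformation.

\subsubsection*{Stabilising the remaining complex-structure moduli}
At $y=y_0$, Eqs.~(\ref{eq:munu}) and (\ref{eq:M}) and the constraint $L^2\zeta=0$ give
\begin{equation}
\cM=\sum_I\Big[\nu_I\,C_I\zeta-\frac{(HC_I)^2}{2\pi}\ln\big(1-e^{-2\pi C_I\zeta}\big)\Big].
\label{eq:M0}
\end{equation}
At the minimum of $V_\infty$, $y$ is as close to $y_0$ as we wish. Since the $C_I$ span the linear forms in $\zeta$, Eq.~(\ref{eq:M0}) still holds there with slightly different positive $\nu_I$. Each summand is a positive function of $C_I\zeta\in(0,\infty)$ with positive second derivative, and it diverges at both ends. Thus $\cM$ has a unique minimum in $\zeta$, with positive definite Hessian.

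For the model of section \ref{sec_example}, put $q=e^{-2\pi C\zeta}$. At $y=y_0$ the minimum is at
\begin{equation}
16\cdot4^2\,\frac q{1-q}=\frac{5504}{55},\qquad\text{that is}\qquad q=\frac{43}{153}.
\label{eq:q}
\end{equation}
This is well away from the singular point $q=1$.

\subsubsection*{Returning to finite $N$}
Let $\Phi$ denote the coordinates (\ref{eq:coords}). Up to a positive constant, (\ref{eq:expansion}) has the form
\begin{equation}
V_N=V_\infty(\Phi)+N^{-1/2}V_1(\Phi,\zeta)+O(N^{-1}),
\end{equation}
where $V_1$ is $\cM$ times a positive function of $\Phi$. The map $(\partial_\Phi V_N,\,N^{1/2}\partial_\zeta V_N)$ converges in $C^1$ to $(\partial_\Phi V_\infty,\,\partial_\zeta V_1)$. We have found a zero of the limit. Its Jacobian there is block triangular, with positive definite diagonal blocks $\mathcal H_\infty$ and $\mathcal H_1$. For all large $N$, the function $V_N$ therefore has a critical point converging to this zero, with Hessian
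\begin{equation}
\begin{pmatrix}\mathcal H_\infty+o(1)&O(N^{-1/2})\\ O(N^{-1/2})&N^{-1/2}\big(\mathcal H_1+o(1)\big)\end{pmatrix}.
\end{equation}
The Schur complement of the upper block is $N^{-1/2}(\mathcal H_1+o(1))$, so the Hessian is positive definite. The critical value tends to the positive minimum of $V_\infty$, and so $V\sim N^{-8}$. This proves the main result.

\subsection{Comments on viability of the dS vacua}

\subsubsection*{On the Bianchi identities}
In the cohomology formulation, every term of every identity contains a $D$-term flux or a non-geometric flux \cite{GSS}. These all vanish here. In the standard formulation, which is the origin of the missing identities, the complete set without non-geometric flux is \cite{Flauger,GSS}
\begin{equation}
f^m{}_{[ij}f^l{}_{k]m}=0,\qquad f^m{}_{[ij}H_{kl]m}=0,
\label{eq:BI}
\end{equation}
that is, $d^2=0$ and $d{\rm H}_3=0$.

The flux $w_a$ has its upper index along the $T^3$ fibre and both lower indices along the base $\mathcal B$. Every term in the first identity therefore vanishes. Globally, $w_a$ is the Chern class of a twist of the fibration $\pi:X\to\mathcal B$ by fibre translations, and $d$ is the exterior derivative of the twisted manifold. Here we rely on \cite{Tomasiello}, where this manifold is constructed for the mirror quintic and the extension to toric complete intersections is indicated.

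For the second identity, the $H_0$ part of ${\rm H}_3$ is pulled back from the base, so it is closed. The $H^\lambda$ part lies in the term $H^1(\mathcal B,R^2\pi_*\mathbb R)$ on the second page of the Leray spectral sequence. Translations act trivially on the cohomology of the fibres, so the twist does not change this page. The only differential acting on this term takes values in $H^3(\mathcal B,R^1\pi_*\mathbb R)$, which vanishes; see Eq.~(2.2) of \cite{Tomasiello}. Every choice of $H^\lambda$ is thus represented by a closed form, and (\ref{eq:BI}) puts no constraint on $(w_a,H_0,H^\lambda)$.

\subsubsection*{On the tachyon near no-scale points}
The tachyon of \cite{JZ} arises near a no-scale Minkowski vacuum, at which $W$ does not depend on the no-scale moduli. The solutions of section \ref{sec_mink} are not of this type. They exist only for the tuned value of $e_F$, and the terms $H^\lambda U_\lambda$, $H_0S$ and $T^3$ in $W$ are all of the same order.

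\subsubsection*{Scale separation}
The following are scaling estimates, not derived bounds. In string units the radii of the $T^3$ fibre and of its base obey $R_fR_b\sim N$ and $R_b/R_f\sim\sigma$. Hence $R_f\sim N^{1/4}$ and $R_b\sim N^{3/4}$ are both large. The Hubble scale is of order $e^{-D}\sqrt V\sim N^{-5/4}$, which is below $1/R_b$ by a factor $N^{-1/2}$. This supports the use of the four-dimensional theory at large $N$. We have not constructed a ten-dimensional solution with localised sources.

\subsubsection*{On the tadpole}
The fluxes induce the D6 charges $(N,H^\lambda)$, which must be cancelled by a net O6-plane charge. The $H^\lambda$ stay fixed in our family, but $N$ must exceed a threshold that we have not computed. A given orientifold supplies only a finite O6 charge. We therefore make no claim of parametric control in a fixed string compactification, and $\cV\sim N^3$ agrees with the scaling found in \cite{Banlaki}. As in \cite{Shukla}, the source charges are treated as parameters and open-string moduli are not included.

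The $D$-term vacua share this limitation. In the notation of \cite{Shukla}, the dS ansatz and the identity ${\rm H}^1\hat w_{11}={\rm H}_0\hat w_1{}^0$ give
\begin{equation}
\langle\rho\rangle^2\langle\sigma\rangle^2=\alpha_2^2\alpha_3^2\alpha_4\,\hat\kappa_{111}\Big(\frac{{\rm H}^1}{\hat w_1{}^0}\Big)^2,
\end{equation}
with $\alpha_i$ of order one. For integer $\hat w_1{}^0$ this is bounded in terms of the O6 charge $m_0{\rm H}^1$. The benchmarks {\bf S5} and {\bf S6} given there have $\hat w_1{}^0=\frac15$ and $\frac1{10}$.

\section{Summary and conclusions}
\label{sec_conclusions}

We have proved that the classical $F$-term potential of type IIA orientifolds with geometric flux has dS minima for integer fluxes. Compared with \cite{Shukla}:
\begin{itemize}
\item No $D$-term is needed, and there is no condition on $h^{1,1}_+$.
\item The geometric flux is a twist of the $T^3$ fibration, so the missing Bianchi identities impose no further constraint.
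\item Existence and stability are shown analytically for all data obeying (i)--(iii), with no upper limit on the number of moduli. These hypotheses hold for an explicit threefold with Hodge numbers $(86,2)$.
\item All saxions and all $B$-field axions are massive. The flat directions are $h^{2,1}-1$ compact RR axions, so there is one in the example. They are not gauged, unlike the flat axion of the $D$-term model.
\end{itemize}
To obtain a string vacuum one must still find an orientifold and a D6-brane configuration which cancel a sufficiently large $N$, and control the open-string sector and the backreaction of the sources. We leave these questions open.

\appendix

\section{The norm of the NS-NS flux for a general prepotential}
\label{app_norm}

Let $u=s\cP'$ be the vector of saxions ${\rm Im}\,U_\lambda$. The function $\mathcal G=s^2\cU$ is homogeneous of degree two in $\mathbf u=(s,u)$, and $4D=-2\ln\mathcal G$. By definition, $\cN(h_0,H)$ is the inverse Hessian of $-2\ln\mathcal G$ evaluated on the covector $h_0\,ds-H\,du$. Euler's relations give
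\begin{equation}
\big({\rm Hess}(-2\ln\mathcal G)\big)^{-1}=\tfrac12\,\mathbf u\otimes\mathbf u-\tfrac12\,\mathcal G\,({\rm Hess}\,\mathcal G)^{-1}.
\label{eq:inv}
\end{equation}
From $d\cU=\frac12z\cP''dz$ and $du=\cP'ds+s\cP''dz$ we find
\begin{equation}
d\mathcal G=\tfrac12s\,z\,du+s\big(\tfrac12z\cP'-\cP\big)ds .
\end{equation}
Differentiating the coefficients once more and completing the square,
\begin{equation}
{\rm Hess}\,\mathcal G=\tfrac12\,\vartheta\,(\cP'')^{-1}\vartheta-\Sigma\,ds^2,\qquad \vartheta=du-(\cP'-\cP''z)\,ds .
\end{equation}
In this basis the covector is $(h_0-H\cP'+H\cP''z)\,ds-H\vartheta$. Inserting it in (\ref{eq:inv}) gives (\ref{eq:norm}). For a cubic $\cP$, Eq.~(\ref{eq:V}) reduces to the potential used in \cite{Shukla}, restricted to our fluxes.

\section{Geometry of the example}
\label{app_example}

The threefold $Y$ is an anticanonical hypersurface in the blow-up of $\mathbb P^4$ along a plane. Its Batyrev mirror $X$ \cite{Batyrev} is the closure of
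\begin{equation}
Z_1+\dots+Z_5+\psi'Z_1Z_2=1,\qquad Z_1Z_2Z_3Z_4Z_5=\psi,
\end{equation}
in a toric variety. The fan subdivides the cones over the faces of the reflexive polytope
\begin{equation}
\Delta=\Big\{l\in\mathbb R^5:\ l_i\geq0,\quad l_1+l_2\geq1,\quad \textstyle\sum_il_i=5\Big\},
\end{equation}
whose origin is $(1,1,1,1,1)$. The character $Z_i$ pairs with $l$ as $l_i-1$. We take $\psi,\psi'>0$ and the involution
\begin{equation}
\mathcal R:(Z_1,Z_2,Z_3,Z_4,Z_5)\mapsto(\bar Z_1,\bar Z_2,\bar Z_4,\bar Z_3,\bar Z_5).
\end{equation}

\subsubsection*{An invariant resolution}
Cut $\partial\Delta$ along all the hyperplanes $l_i\in\mathbb Z$. The constraint matrix is totally unimodular, so the cells are lattice polytopes. This is the regular subdivision defined by the heights $\sum_il_i^2$. It cuts every two-face into unit triangles, except for three rectangles in the facet $l_1+l_2=1$, which are cut into unit squares. Adding a small multiple of $l_1(l_3^2+l_4^2)$ to the heights splits each of these squares.

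The resulting fan is projective and invariant under $l_3\leftrightarrow l_4$. Its cones over the two-faces of $\Delta$ are smooth. A non-degenerate anticanonical hypersurface misses the strata belonging to the interiors of the facets \cite{Batyrev}. Hence $X$ is a smooth projective Calabi-Yau threefold on which $\mathcal R$ acts.

\subsubsection*{Hypothesis (i)}
Each cone lies on one side of each hyperplane $l_i=1$, so every $Z_i$ extends to a morphism $X\to\mathbb P^1$. Let $F$ and $F'$ be the classes of fibres of $Z_5$ and $Z_1$ over generic real points. These divisors are preserved by the anti-holomorphic map $\mathcal R$, so their classes are odd. They are nef, and $F^2=F'^2=0$. They meet in a curve, so $FF't>0$ for any K\"ahler class $t$. On the span of $F'$ and $t$, the form $\kappa(F,\cdot,\cdot)$ has determinant $-(FF't)^2\neq0$. Its rank is therefore at least two.

\subsubsection*{Hypothesis (ii)}
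Let $\Omega$ be $(2\pi i)^{-3}$ times the Poincar\'e residue of $d\ln Z_1\wedge\dots\wedge d\ln Z_4$ divided by the defining polynomial. Its period over the $T^3$ is, up to sign,
\begin{equation}
\sum_{0\leq k\leq m}\frac{(k+4m)!}{k!^2\,m!^3\,(m-k)!}\;\psi^m\,\psi'^{\,m-k},
\end{equation}
which is real. Complex conjugation sends $\Omega$ to $-\bar\Omega$, and the exchange $Z_3\leftrightarrow Z_4$ gives a second sign. Thus $\mathcal R^*\Omega=\bar\Omega$ and the $T^3$ is even, as assumed in section \ref{sec_prelims}.

By the mirror theorem \cite{HKTY,Givental}, the prepotential of $X$ is the genus-zero prepotential of $Y$. Its linear and quadratic terms are removed by a rational change of symplectic basis. The only curves of $Y$ with degree zero against $L$ are the $16$ exceptional curves, and their multiple covers sum to the trilogarithms in (\ref{eq:P}). All other terms carry a positive power of $e^{-2\pi\sigma}$. The limit $\sigma\to\infty$ is $\psi\to0$ at fixed $\psi'$, and there the mirror map gives $q=1/(1+\psi')$. The value (\ref{eq:q}) corresponds to $\psi'=110/43$.

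\end{document}
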